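\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[A short proof of Fermi isospectral rigidity]{A short proof of Fermi isospectral rigidity for discrete periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
Consider the discrete Schr\"odinger operator $\Delta+V$ on $\mathbb{Z}^d$, $d\geq 3$, where $V$ has pairwise coprime periods. Liu proved that the Fermi variety at a single energy determines
\begin{enumerate}
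\item whether a real potential is separable;
\item the Floquet spectra of the components of a separable potential, up to constants;
\item whether a real potential is zero.
\end{enumerate}
We give a short self-contained proof. It rests on the observation that sending the Floquet parameter to infinity along a line isolates a principal minor of the Floquet matrix. The irreducibility of the Fermi variety is not needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix pairwise coprime positive integers $q_1,\dots,q_d$, and put $\Gamma=q_1\Z\oplus\cdots\oplus q_d\Z$ and $Q=q_1\cdots q_d$. By a \emph{potential} we mean a $\Gamma$-periodic function $V:\Z^d\to\C$. Its Schr\"odinger operator is $\Delta+V$, where
\[
(\Delta u)(n)=\sum_{j=1}^d\bigl(u(n+\mathbf{e}_j)+u(n-\mathbf{e}_j)\bigr)
\]
and $\mathbf{e}_1,\dots,\mathbf{e}_d$ are the coordinate vectors. For $k\in\C^d$, let $D_V(k)$ be the restriction of $\Delta+V$ to the $Q$-dimensional space of functions with
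\begin{equation}\label{floquet}
u(n+q_j\mathbf{e}_j)=e^{2\pi ik_j}u(n),\qquad n\in\Z^d,\quad j=1,\dots,d.
\end{equation}

\begin{definition}
The \emph{Fermi variety} of $V$ at $\lambda\in\C$ is the set $F_\lambda(V)$ of those $k\in\C^d$ for which $\lambda$ is an eigenvalue of $D_V(k)$. Potentials $V$ and $Y$ are \emph{Fermi isospectral} if there is a $\lambda_0\in\C$ with $F_{\lambda_0}(V)=F_{\lambda_0}(Y)$. They are \emph{Floquet isospectral} if $D_V(k)$ and $D_Y(k)$ have the same eigenvalues, with multiplicity, for every $k\in\R^d$. They are \emph{Floquet isospectral up to a constant} if this holds for $V+C$ and $Y$ with some constant $C$.
\end{definition}

\begin{definition}
Split the variables $n_1,\dots,n_d$ into $r\geq2$ consecutive blocks of sizes $d_1,\dots,d_r\geq1$. A potential is \emph{$(d_1,\dots,d_r)$ separable}, written $V=\bigoplus_{j=1}^rV_j$, if it is the sum of functions $V_j$ on $\Z^{d_j}$, where $V_j$ is evaluated at the $j$th block. Each $V_j$ is then periodic.
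\end{definition}

Questions about the behaviour of separability under isospectrality go back to Eskin, Ralston and Trubowitz \cite{ERT1,ERT2} and to Gordon and Kappeler \cite{GK}. Liu \cite{Liu} showed that on $\Z^d$, $d\geq 3$, one energy level is enough to answer them. The purpose of this paper is to give a simpler proof of his results, which are the following.

\begin{theorem}\label{thmsep}
Let $d\geq3$, and let $V$ and $Y$ be real Fermi isospectral potentials. If $Y$ is $(d_1,\dots,d_r)$ separable, then so is $V$.
\end{theorem}

\begin{theorem}\label{thmcomp}
Let $d\geq3$, and let $V=\bigoplus_{j=1}^rV_j$ and $Y=\bigoplus_{j=1}^rY_j$ be Fermi isospectral $(d_1,\dots,d_r)$ separable potentials, real or complex. Then for every $j$, the components $V_j$ and $Y_j$ are Floquet isospectral up to a constant.
\end{theorem}

Together they give the main theorem of \cite{Liu}.

\begin{theorem}\label{thmmain}
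Let $d\geq3$. Every real potential $V$ that is Fermi isospectral to a real separable potential $Y=\bigoplus_{j=1}^rY_j$ has the form $V=\bigoplus_{j=1}^rV_j$, where each $V_j$ is Floquet isospectral to $Y_j$ up to a constant.
\end{theorem}

The two Ambarzumian-type theorems of \cite{Liu} follow as well.

\begin{corollary}\label{coramb}
Let $d\geq3$, and let $V$ and $Y$ be real Fermi isospectral potentials. If $Y$ is a function of $n_1,\dots,n_m$ alone, where $1\leq m<d$, then so is $V$. If $Y=0$, then $V=0$.
\end{corollary}

The hypothesis on the periods is worded as ``relatively prime'' in the arXiv version of \cite{Liu}, whose numbering we follow. It is meant pairwise (see the restatements in \cite{LiuFl,CLY}). Appendix \ref{app} shows that Theorem \ref{thmsep} is false if one assumes only $\gcd(q_1,\dots,q_d)=1$.

\begin{remark}
The closest related results are these.
\begin{enumerate}
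\item[(a)] B\"attig, Kn\"orrer and Trubowitz \cite{BKT} obtained rigidity theorems for the Fermi variety of continuous operators in dimension three.
\item[(b)] Under the stronger hypothesis of Floquet isospectrality, Kappeler \cite{Kap} treated equal periods and blocks of size one. Liu \cite{LiuFl} treated arbitrary periods and blocks, by a short argument that uses the freedom to vary the energy.
\item[(c)] For $d=2$, Theorem \ref{thmcomp} remains true \cite{Liu2d}, but a nonzero real potential can be Fermi isospectral to zero \cite{BFL}.
\item[(d)] Chu, Lyu and Yang \cite{CLY} extended the results to weaker notions of separability and isospectrality. Their proof of separability follows the method of \cite{Liu}.
\end{enumerate}
\end{remark}

We now describe the proof and compare it with the original. In \cite{Liu}, the Floquet determinant is expanded two orders below its top degree. This gives an identity between double sums of rational functions. Sums of squared Fourier coefficients are then extracted from its poles in two stages, with the help of a classification of vanishing $3\times3$ determinants of roots of unity. The irreducibility theorems of \cite{LiuIrr} are used twice: to pass from Fermi varieties to determinants, and to handle a component of dimension $d-1$.

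Our proof uses only leading terms. Along a line going to infinity, some diagonal entries of the Floquet matrix blow up. The leading coefficient of the determinant is the principal minor on the remaining indices, up to a factor independent of the potential (Lemma \ref{leminor}). One choice of line gives the Floquet determinant of a partial average of $V$. Another gives a $2\times2$ minor, from which the modulus of a single Fourier coefficient can be read off. This second line exists because two distinct circles meet in at most two points. The two uses of irreducibility are replaced by a count of roots in one variable (Lemma \ref{ledet}) and by the limit of a difference quotient (Section \ref{Scomp}).

Several ingredients come from earlier work. Lemma \ref{leavg} is the first half of the argument of \cite[Section 6]{Liu}, run along a straight line and without assuming separability; see also \cite[Section 4]{LiuFl}. For $d=3$, the direction chosen in Lemma \ref{lecoef} and the resulting invariant occur in the proof of \cite[Theorem 4.3]{Liu}, and \eqref{span} is the needed case of \cite[Lemma 3.2]{Liu}. The two asymptotic regimes in Lemma \ref{ledet} are essentially those of \cite{LiuIrr}. More generally, the idea of reading information off a Fermi variety at infinity underlies the compactifications of \cite{Bat,BKT,GKT} and the use of leading terms in \cite{FLG,FLM}.

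Section \ref{Sbasics} sets up the Floquet matrix. Section \ref{Stech} contains the lemma on minors and its two applications. Theorem \ref{thmsep}, Theorem \ref{thmcomp} and Corollary \ref{coramb} are proved in Sections \ref{Ssep}, \ref{Scomp} and \ref{Samb}.

\section{Basics}\label{Sbasics}

Write $\C^\star=\C\setminus\{0\}$. For vectors $x,y$ we put $x\cdot y=\sum_jx_jy_j$ (without conjugation) and $x^n=\prod_jx_j^{n_j}$. Let
\[
G=\{\rho\in\C^d:\rho_j^{q_j}=1\text{ for }j=1,\dots,d\}.
\]
This is a group of order $Q$ under coordinatewise multiplication, with identity $\one=(1,\dots,1)$. Coprimality will be used in the form
\begin{equation}\label{coprime}
\omega^{q_i}=\omega^{q_j}=1\text{ and }i\neq j\quad\Longrightarrow\quad\omega=1.
\end{equation}

Every potential has a unique expansion $V(n)=\sum_{\rho\in G}\hat V(\rho)\rho^n$. Its mean is $[V]=\hat V(\one)$, and $\hat V(\rho^{-1})=\overline{\hat V(\rho)}$ if $V$ is real.

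Put $z_j=e^{2\pi ik_j/q_j}$, so that $z$ ranges over $(\C^\star)^d$ as $k$ ranges over $\C^d$. The functions $n\mapsto\rho^nz^n$, $\rho\in G$, are eigenfunctions of $\Delta$ and form a basis of the space \eqref{floquet}. In this basis $D_V(k)$ is the matrix $\cD_V(z)$ with entries
\begin{equation}\label{matrix}
\cD_V(z)_{\rho,\sigma}=\delta_{\rho,\sigma}\sum_{j=1}^d\Bigl(\rho_jz_j+\frac1{\rho_jz_j}\Bigr)+\hat V(\rho\sigma^{-1}),\qquad\rho,\sigma\in G.
\end{equation}
Let $\cP_V(z,\lambda)=\det(\cD_V(z)-\lambda I)$. Then $k\in F_\lambda(V)$ if and only if $\cP_V(z,\lambda)=0$, and Floquet isospectrality means that the Laurent polynomials $\cP_V$ and $\cP_Y$ are equal. We use the same notation for potentials in fewer variables.

\emph{From here to the end of Section \ref{Samb}, we assume that $d\geq3$ and $F_{\lambda_0}(V)=F_{\lambda_0}(Y)$.}

\begin{lemma}\label{ledet}
We have $\cP_V(z,\lambda_0)=\cP_Y(z,\lambda_0)$ for all $z\in(\C^\star)^d$.
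\end{lemma}

\begin{proof}
Write $z=(z_1,z')$ and $\rho=(\rho_1,\rho')$. For fixed $z'$, both $z_1^Q\cP_V(z,\lambda_0)$ and $z_1^Q\cP_Y(z,\lambda_0)$ are polynomials in $z_1$ of degree $2Q$, with the same leading coefficient and the same nonzero roots. So they are equal whenever the first has $2Q$ distinct nonzero roots. This is an open condition on $z'$. By analyticity, it suffices to find one $z'$ that satisfies it.

By \eqref{coprime}, the $Q$ nonzero vectors $\rho_1\rho'\in\C^{d-1}$ are distinct. Choose $\xi\in(\C^\star)^{d-1}$ so that the $Q$ numbers $-\rho_1\rho'\cdot\xi$ are distinct and nonzero. For either sign, \eqref{matrix} gives
\[
\lim_{t\to+\infty}t^{-Q}\,\cP_V\bigl((ts)^{\pm1},t\xi,\lambda_0\bigr)=\prod_{\rho\in G}\bigl(\rho_1^{\pm1}s+\rho'\cdot\xi\bigr)
\]
locally uniformly in $s\in\C^\star$, and the roots of the limit are these $Q$ numbers. Take $z'=t\xi$ with $t$ large. By Hurwitz's theorem there are $Q$ distinct roots $z_1$ with modulus of order $t$, and $Q$ more with modulus of order $1/t$.
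\end{proof}

\section{Technical preparations}\label{Stech}

\begin{lemma}\label{leminor}
Let $\zeta\in\C^d$, $w\in(\C^\star)^d$ and $R=\{\rho\in G:\rho\cdot\zeta=0\}$. Let $M_V$ be the matrix with entries
\[
\delta_{\rho,\sigma}\Bigl(\rho\cdot w+\sum_{j:\,\zeta_j=0}\frac1{\rho_jw_j}-\lambda_0\Bigr)+\hat V(\rho\sigma^{-1}),\qquad\rho,\sigma\in R,
\]
and define $M_Y$ in the same way. Then $\det M_V=\det M_Y$.
\end{lemma}

\begin{proof}
In $\cD_V(w+t\zeta)-\lambda_0I$, divide each row $\rho\notin R$ by $t\,\rho\cdot\zeta$, and let $t\to\infty$. These rows converge to the corresponding rows of the identity matrix. The other rows converge too, and the $R\times R$ block tends to $M_V$. So the determinant tends to $\det M_V$. Do the same for $Y$ and apply Lemma \ref{ledet}.
\end{proof}

\begin{lemma}\label{leavg}
We have $[V]=[Y]$. Moreover, if $\tilde V$ and $\tilde Y$ are the potentials on $\Z^{d-m}$ obtained by averaging $V$ and $Y$ over the same $m$ variables, where $2\leq m<d$, then $\tilde V$ and $\tilde Y$ are Floquet isospectral.
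\end{lemma}

\begin{proof}
Let $2\leq m\leq d$. After relabelling, the variables are $n_1,\dots,n_m$. Apply Lemma \ref{leminor} with $\zeta=(m-1)\mathbf{e}_1-\mathbf{e}_2-\cdots-\mathbf{e}_m$. The equation $\rho\cdot\zeta=0$ says that $\rho_1$ is the mean of $\rho_2,\dots,\rho_m$. For points of the unit circle this forces $\rho_1=\cdots=\rho_m$, so by \eqref{coprime},
\[
R=\{\rho\in G:\rho_1=\cdots=\rho_m=1\}.
\]
Put $\lambda=\lambda_0-w_1-\cdots-w_m$, which takes every complex value. If $m=d$, then $M_V=[V]-\lambda$. If $m<d$, the restriction of $\hat V$ to $R$ is the Fourier transform of $\tilde V$, so $M_V=\cD_{\tilde V}(w_{m+1},\dots,w_d)-\lambda I$. In both cases the claim is the equality $\det M_V=\det M_Y$.
\end{proof}

\begin{lemma}\label{lecoef}
If $\tau\in G$ has at least two coordinates different from $1$, then
\[
\hat V(\tau)\hat V(\tau^{-1})=\hat Y(\tau)\hat Y(\tau^{-1}).
\]
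\end{lemma}

\begin{proof}
Let $L\subset\C^d$ be the linear span of $\one$ and $\tau$. We claim that
\begin{equation}\label{span}
G\cap L=\{\one,\tau\}.
\end{equation}
By \eqref{coprime}, a coordinate of $\tau$ that differs from $1$ differs from all the other coordinates. As $d\geq3$, it follows that $\tau$ has three distinct coordinates. If $\rho=a\one+b\tau\in G$, all three satisfy $|x|=|a+bx|=1$. For $ab\neq0$ these equations describe two circles with different centres, which have at most two common points. Hence $ab=0$. Thus one of $\rho$ and $\rho\tau^{-1}$ has all its coordinates equal, and so is $\one$ by \eqref{coprime}. This proves \eqref{span}.

For $\rho\notin L$, the linear form $\zeta\mapsto\rho\cdot\zeta$ does not vanish identically on the space $\{\zeta:\one\cdot\zeta=\tau\cdot\zeta=0\}$. Since $G$ is finite, a generic $\zeta$ in this space gives $R=\{\one,\tau\}$ in Lemma \ref{leminor}. Then, for any fixed $w$,
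\[
M_V=\begin{pmatrix}c_1+[V]&\hat V(\tau^{-1})\\ \hat V(\tau)&c_2+[V]\end{pmatrix},
\]
where $c_1$ and $c_2$ do not depend on the potential. The lemma follows from $\det M_V=\det M_Y$ and $[V]=[Y]$.
\end{proof}

\section{Proof of Theorem \ref{thmsep}}\label{Ssep}

\begin{proof}
The potentials that depend only on a given block of variables are spanned by the functions $n\mapsto\rho^n$, $\rho\in G$, with $\rho_i=1$ for all $i$ outside that block. So a potential is $(d_1,\dots,d_r)$ separable exactly when its Fourier coefficient vanishes at every $\tau$ that has coordinates different from $1$ in two different blocks. For such $\tau$, since $V$ and $Y$ are real, Lemma \ref{lecoef} gives $|\hat V(\tau)|^2=|\hat Y(\tau)|^2=0$.
\end{proof}

\section{Proof of Theorem \ref{thmcomp}}\label{Scomp}

\begin{proof}
The average of $V$ over the variables outside the $j$th block is $V_j$ plus a constant, and likewise for $Y$. So Lemma \ref{leavg} settles every block with $d_j\leq d-2$.

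It remains to treat a block of size $d-1$. After relabelling, $V=V_1\oplus V_2$ and $Y=Y_1\oplus Y_2$ with $(d_1,d_2)=(d-1,1)$. Moving constants between the components, we may assume that $[V_1]=[Y_1]=0$. Then $\cP_{V_2}=\cP_{Y_2}$ by Lemma \ref{leavg}, and we will show that $\cP_{V_1}=\cP_{Y_1}$.

Put $q=q_d$. Multiplying $z_d$ by a $q$th root of unity permutes the rows and columns of $\cD_{V_2}(z_d)$ simultaneously. Hence only the powers $z_d^{-q}$, $z_d^0$ and $z_d^q$ occur in $\cP_{V_2}$, and \eqref{matrix} gives the familiar formula
\[
\cP_{V_2}(z_d,\lambda_0-x)=f(x)+s,\qquad s=(-1)^{q-1}(z_d^q+z_d^{-q}),
\]
where $f$ is a monic polynomial of degree $q$. Let $\tilde z=(z_1,\dots,z_{d-1})$, and let $\mu_i$ and $\nu_i$ be the eigenvalues of $\cD_{V_1}(\tilde z)$ and $\cD_{Y_1}(\tilde z)$, listed with multiplicity. We have $\cD_V(z)=\cD_{V_1}(\tilde z)\otimes I+I\otimes\cD_{V_2}(z_d)$, and likewise for $Y$. Triangularizing the first factors, we can write Lemma \ref{ledet} as
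\[
\prod_i\bigl(f(\mu_i)+s\bigr)=\prod_i\bigl(f(\nu_i)+s\bigr).
\]
Here $s$ takes every complex value. So for each $\tilde z$ the eigenvalues can be numbered so that $f(\mu_i)=f(\nu_i)$ for all $i$.

Fix $z_2,\dots,z_{d-1}$. We claim that $\mu_i=\nu_i$ for all $i$ once $|z_1|$ is large. Otherwise there is a sequence $z_1\to\infty$, with eigenvalues $\mu\neq\nu$ of the two matrices such that $f(\mu)=f(\nu)$. By \eqref{matrix}, both $z_1^{-1}\cD_{V_1}(\tilde z)$ and $z_1^{-1}\cD_{Y_1}(\tilde z)$ converge to the diagonal matrix with entries $\rho_1$. Along a subsequence, therefore, $\mu/z_1\to\alpha$ and $\nu/z_1\to\beta$ with $\alpha^{q_1}=\beta^{q_1}=1$. Then
\[
0=\frac{f(\mu)-f(\nu)}{z_1^{q-1}(\mu-\nu)}\longrightarrow\sum_{l=0}^{q-1}\alpha^l\beta^{q-1-l}.
\]
So this sum vanishes, which implies $\alpha\neq\beta$ and $\alpha^q=\beta^q$. This contradicts \eqref{coprime} for $\omega=\alpha/\beta$, and proves the claim.

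Thus $\cP_{V_1}(\tilde z,\lambda)=\cP_{Y_1}(\tilde z,\lambda)$ for all $\lambda$ and all large $z_1$. Both sides are Laurent polynomials in $z_1$, so they agree for all $z_1\in\C^\star$. Since $z_2,\dots,z_{d-1}$ were arbitrary, $\cP_{V_1}=\cP_{Y_1}$.
\end{proof}

\section{Proof of Corollary \ref{coramb}}\label{Samb}

\begin{proof}
We first recall the standard reason why a real potential $U$, in any dimension, that is Floquet isospectral to zero must vanish. Write $\cD_U(\one)=A+B$, where $A=\cD_0(\one)$ is diagonal and $B$ is Hermitian with all diagonal entries equal to $[U]$. From $\operatorname{tr}(A+B)=\operatorname{tr}A$ we get $[U]=0$, and so $\operatorname{tr}AB=0$. Then $\operatorname{tr}(A+B)^2=\operatorname{tr}A^2$ gives $\operatorname{tr}B^2=0$. Hence $B=0$ and $U=0$.

Consequently, in Theorem \ref{thmmain}, $V_j$ is constant whenever $Y_j=0$. Taking $Y=Y_1\oplus0$ gives the first assertion. Taking $Y=0\oplus\cdots\oplus0$ shows that $V$ is constant, and then $V=[V]=[Y]=0$ by Lemma \ref{leavg}.
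\end{proof}

\appendix
\section{The hypothesis on the periods}\label{app}

The following example is not used in the proofs. It shows that Theorem \ref{thmsep} fails for $(q_1,q_2,q_3)=(2,2,3)$.

Let $a=(a_0,a_1,a_2)$ and $b=(b_0,b_1,b_2)$ be real sequences, extended with period $3$. Let $V_{a,b}(n)$ be $a_{n_3}$ if $n_1+n_2$ is even, and $b_{n_3}$ if it is odd. The space \eqref{floquet} is the direct sum of two invariant subspaces, one for each sign, consisting of the functions
\[
z_1^{n_1}(\pm z_2)^{n_2}z_3^{n_3}\,g(n_1+n_2\bmod2,\ n_3\bmod3).
\]
On these, $\Delta+V_{a,b}$ acts by
\[
\begin{pmatrix}H_a&\varepsilon_\pm I\\ \varepsilon_\pm I&H_b\end{pmatrix},\qquad\text{where}\quad
H_a=\begin{pmatrix}a_0&z_3&z_3^{-1}\\ z_3^{-1}&a_1&z_3\\ z_3&z_3^{-1}&a_2\end{pmatrix}
\]
and $\varepsilon_\pm=z_1+z_1^{-1}\pm(z_2+z_2^{-1})$. Hence $\cP_{V_{a,b}}(z,0)=\prod_\pm\det(H_aH_b-\varepsilon_\pm^2I)$. For each of the two choices
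\[
a=b=(\sqrt2,-\sqrt2,0)\qquad\text{and}\qquad a=(2,-2,0),\quad b=(2,0,-2),
\]
multiplying out gives
\[
\det(H_aH_b-xI)=(z_3^3+z_3^{-3})^2-x(x-5)^2.
\]
So the two potentials have the same Fermi variety at energy $0$. The first depends only on $n_3$ and is therefore $(2,1)$ separable. The second is not $(2,1)$ separable, because $a-b$ is not constant.

\begin{thebibliography}{99}

\bibitem{Bat}
D.~B\"attig.
A toroidal compactification of the Fermi surface for the discrete Schr\"odinger operator.
\emph{Comment. Math. Helv.}, 67(1):1--16, 1992.

\bibitem{BKT}
D.~B\"attig, H.~Kn\"orrer, and E.~Trubowitz.
A directional compactification of the complex Fermi surface.
\emph{Compositio Math.}, 79(2):205--229, 1991.

\bibitem{BFL}
T.~Brysiewicz, M.~Faust, and W.~Liu.
A counterexample to Fermi isospectral rigidity for two dimensional discrete periodic Schr\"odinger operators.
arXiv:2603.11183, 2026.

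\bibitem{CLY}
J.~Chu, K.~Lyu, and C.-F. Yang.
Weak separability and partial Fermi isospectrality of discrete periodic Schr\"odinger operators.
arXiv:2511.03940, 2025.

\bibitem{ERT1}
G.~Eskin, J.~Ralston, and E.~Trubowitz.
On isospectral periodic potentials in $\R^n$.
\emph{Comm. Pure Appl. Math.}, 37(5):647--676, 1984.

\bibitem{ERT2}
G.~Eskin, J.~Ralston, and E.~Trubowitz.
On isospectral periodic potentials in $\R^n$. II.
\emph{Comm. Pure Appl. Math.}, 37(6):715--753, 1984.

\bibitem{FLG}
M.~Faust and J.~Lopez Garcia.
Irreducibility of the dispersion polynomial for periodic graphs.
arXiv:2302.11534, 2023.

\bibitem{FLM}
J.~Fillman, W.~Liu, and R.~Matos.
Algebraic properties of the Fermi variety for periodic graph operators.
arXiv:2305.06471, 2023.

\bibitem{GKT}
D.~Gieseker, H.~Kn\"orrer, and E.~Trubowitz.
\emph{The geometry of algebraic Fermi curves}.
Perspectives in Mathematics 14. Academic Press, Boston, 1993.

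\bibitem{GK}
C.~S. Gordon and T.~Kappeler.
On isospectral potentials on tori.
\emph{Duke Math. J.}, 63(1):217--233, 1991.

\bibitem{Kap}
T.~Kappeler.
Isospectral potentials on a discrete lattice. III.
\emph{Trans. Amer. Math. Soc.}, 314(2):815--824, 1989.

\bibitem{LiuIrr}
W.~Liu.
Irreducibility of the Fermi variety for discrete periodic Schr\"odinger operators and embedded eigenvalues.
\emph{Geom. Funct. Anal.}, 32(1):1--30, 2022.

\bibitem{Liu2d}
W.~Liu.
Fermi isospectrality of discrete periodic Schr\"odinger operators with separable potentials on $\Z^2$.
\emph{Comm. Math. Phys.}, 399, 2023. arXiv:2208.06967.

\bibitem{LiuFl}
W.~Liu.
Floquet isospectrality for periodic graph operators.
\emph{J. Differential Equations}, 374, 2023. arXiv:2302.13103.

\bibitem{Liu}
W.~Liu.
Fermi isospectrality for discrete periodic Schr\"odinger operators.
\emph{Comm. Pure Appl. Math.}, 77, 2024. arXiv:2106.03726.

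\end{thebibliography}

\end{document}
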